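\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The Joseph--Lundgren condition for Choquard equations]{The Joseph--Lundgren Condition for Choquard Equations and Cross Energy of Riesz Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $N\ge3$, $0<\alpha<N$ and $p>1$ for which the Choquard equation $-\Delta u=(I_\alpha|u|^p)|u|^{p-2}u$ has a non-trivial stable solution on $\R^N$, and do the same for solutions stable outside a compact set. No sign, symmetry or pointwise decay is assumed. The criterion is an explicit inequality between Gamma functions. It never holds for $N\le10$, and it defines a single Joseph--Lundgren exponent for $N\ge11$ and $\alpha\le2$. For $\alpha>2$, stable solutions disappear again when $p\ge2\alpha/(\alpha-2)$. The main tool is a sharp bound for the cross energy that Takeda and Uemura used to prove the criticality of Schr\"odinger forms.
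\end{abstract}

\maketitle

\section{Introduction}
Let $N\ge3$, $0<\alpha<N$ and $p>1$. We denote the Riesz kernel by
$$
I_\alpha(x,y)=\frac{\Gamma((N-\alpha)/2)}{2^\alpha\pi^{N/2}\Gamma(\alpha/2)}\,|x-y|^{\alpha-N}
$$
and the potential of $f$ by $I_\alpha f$. We put $D(f,g)=\int fI_\alpha g\,dx$ and $D(f)=D(f,f)$. Our subject is the Choquard, or Hartree, equation
\begin{equation}\label{ch}
-\Delta u=(I_\alpha|u|^p)\,|u|^{p-2}u\quad\text{in }\R^N
\end{equation}
(see \cite{MV2} for a survey). A \emph{solution} is a function $u\in C^2(\R^N)$ which satisfies \eqref{ch} and $\int|u|^p(1+|x|)^{\alpha-N}dx<\infty$. The latter condition only says that the potential in \eqref{ch} is finite. The second variation at $u$ is the Schr\"odinger form
\begin{equation}\label{form}
\cE^u(\varphi)=\int|\nabla\varphi|^2dx-(p-1)\int(I_\alpha|u|^p)|u|^{p-2}\varphi^2dx-pD(|u|^{p-2}u\varphi),
\end{equation}
and $u$ is called \emph{stable} if this form is positive semi-definite.

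For the local equation $-\Delta u=|u|^{p-1}u$, Farina \cite{F} proved that non-trivial stable solutions exist exactly when $N\ge11$ and $p$ is at least the exponent
\begin{equation}\label{cl}
1+\frac{4}{N-4-2\sqrt{N-1}}
\end{equation}
of Joseph and Lundgren \cite{JL}. The corresponding thresholds for the bilaplacian and the fractional Laplacian were found in \cite{DDWW}, \cite{DDW} by monotonicity formulas. For the Lane--Emden system see \cite{CDG}, \cite{DGH}.

Less is known for \eqref{ch}. Put $p_S=(N+\alpha)/(N-2)$. For Liouville and classification theorems on positive solutions with $p\le p_S$, see \cite{Le} and its references. Zhao \cite{Z} treated solutions of finite Morse index for $2<p\le p_S$. The work closest to ours is that of Lei \cite{Lei}, who showed that \eqref{cl} is the threshold for positive stable solutions when $\alpha=2$. That case is special, because \eqref{ch} is then a system of two local equations, and every positive decaying solution of $-\Delta u=u^p$ solves it. To our knowledge the threshold has not been determined for any $\alpha\ne2$.

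\smallskip
In this paper we determine it for all $\alpha$ and $p$. Set
$$
\theta=\frac{\alpha+2}{2(p-1)},\qquad \tau=\frac{N-2}2-\theta,\qquad E=\frac{N-\alpha}2,\qquad H=\frac{(N-2)^2}4,
$$
and, for $0\le b<E$,
\begin{equation}\label{kappa}
\kappa(b)=\frac{\Gamma(\frac E2)^2\,\Gamma(\frac{E+\alpha+b}2)\,\Gamma(\frac{E+\alpha-b}2)}{\Gamma(\frac{E+\alpha}2)^2\,\Gamma(\frac{E+b}2)\,\Gamma(\frac{E-b}2)}.
\end{equation}
Let $p_\infty=2\alpha/(\alpha-2)$ if $\alpha>2$, and $p_\infty=\infty$ otherwise. Since
\begin{equation}\label{rel}
p\theta=\theta+1+\frac\alpha2=E+\alpha-\tau=N-E-\tau,
\end{equation}
the inequalities $0<\tau<E$ are equivalent to $p_S<p<p_\infty$. Our main result (Theorem \ref{main}) is that \emph{\eqref{ch} has a non-trivial stable solution if and only if}
\begin{equation}\label{JL}\tag{JL}
p_S<p<p_\infty\quad\text{and}\quad\theta(N-2-\theta)\bigl(p-1+p\,\kappa(\tau)\bigr)\le H.
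\end{equation}
Moreover, a non-trivial solution stable outside a compact set exists if and only if \eqref{JL} holds or $p=p_S$. Sign-changing and non-radial solutions are included. So is the range $1<p<2$, where $|u|^{p-2}$ is singular at the zeros of $u$.

The non-existence proof starts from an idea of Takeda and Uemura \cite[Section 5]{TU}. They evaluate a Schr\"odinger form on the potential of a truncated measure $1_K\mu$, and bound the result by the interaction $\iint_{K\times K^c}R(x,y)\,d\mu\,d\mu$, where $R$ is the Green kernel. If this interaction stays bounded as $K$ grows, the form is critical. For the Riesz kernel, it is the case $\eta=1_K$ of the \emph{cross energy}
\begin{equation}\label{cross}
\frac12\iint(\eta(x)-\eta(y))^2I_\alpha(x,y)\,d\mu(x)\,d\mu(y).
\end{equation}
When $u\eta$ is inserted in \eqref{form}, the last term becomes the energy of the truncated measure $\eta\mu$ with $\mu=|u|^pdx$. The amount lost by the truncation is exactly \eqref{cross}. Boundedness of this loss is not sufficient for our purpose; we need its best constant. In Section 2 we prove that \eqref{cross} is at most $\kappa(b)^{-1}-1$ times the energy of $\eta\mu$, for every positive density and every radial weight with $|x||\nabla\eta|\le b\eta$.

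Section 3 contains local estimates. In Section 4 we combine them with this bound and Hardy's inequality, and obtain the Liouville theorem for $p<p_\infty$. Neither Moser iteration nor a monotonicity formula is used. For $p\ge p_\infty$ a different argument is needed, of the $\varepsilon$-regularity type used in \cite{W} for the local equation.

In Section 5 we construct stable solutions under \eqref{JL}. In logarithmic coordinates they are monotone fronts, and their derivative with respect to scaling is a positive supersolution of the linearized equation. The nonlinearity of \eqref{ch} is not convex, so we use its logarithmic convexity instead.

In Section 6 we analyse \eqref{JL}. It fails for $N\le10$, whatever $\alpha$ and $p$ are. For $N\ge11$ and $\alpha\le2$ it takes the form $p\ge p_{JL}(N,\alpha)$. The upper exponent $p_\infty$ has no counterpart for the local equation. We show that it also bounds the existence range of positive radial solutions, stable or not, which is exactly $p_S\le p<p_\infty$.

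\section{Cross energy of Riesz potentials}
Put $s_0=(N+\alpha)/2=E+\alpha$. If $S_\ell$ is a spherical harmonic of degree $\ell$, regarded as a function of $x/|x|$, and $\alpha<\operatorname{Re}s<N$, then
\begin{equation}\label{mellin}
I_\alpha(|x|^{-s}S_\ell)=\sigma_\ell(s)|x|^{\alpha-s}S_\ell,\qquad
\sigma_\ell(s)=2^{-\alpha}\frac{\Gamma(\frac{N+\ell-s}2)\Gamma(\frac{\ell+s-\alpha}2)}{\Gamma(\frac{\ell+s}2)\Gamma(\frac{N+\ell+\alpha-s}2)}.
\end{equation}
This classical formula follows from \cite[Chapter IV, Section 4]{SW}. Its use for sharp inequalities goes back to Herbst \cite{He} and Yafaev \cite{Y}. We write $\sigma=\sigma_0$. Then $\kappa(b)=\sigma(s_0)/\sigma(s_0\pm b)$, and $\sigma_\ell(s_0+i\xi)>0$ for real $\xi$.

\begin{lem}\label{symbol}
Let $0\le b<E$. Then
\begin{equation}\label{logk}
-\log\kappa(b)=\int_0^\infty(\cosh bt-1)j(t)\,dt,\qquad j(t)=\frac{2e^{-Et}(1-e^{-\alpha t})}{t(1-e^{-2t})},
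\end{equation}
and, for all $\ell\ge0$ and $\xi\in\R$,
$$
\kappa(b)\,|\sigma_\ell(s_0+b+i\xi)|\le\sigma_\ell(s_0+i\xi).
$$
\end{lem}

\begin{proof}
For $|\operatorname{Re}z|<c$, the product formula for $\Gamma$ and Frullani's integral give
$$
\log\frac{\Gamma(\frac{c+z}2)\Gamma(\frac{c-z}2)}{\Gamma(\frac c2)^2}
=-\sum_{m=0}^\infty\log\Bigl(1-\frac{z^2}{(c+2m)^2}\Bigr)
=\int_0^\infty\frac{2e^{-ct}(\cosh zt-1)}{t(1-e^{-2t})}\,dt.
$$
Using this with $c=E+\ell$ and $c=E+\ell+\alpha$, we get
$$
\log\frac{\sigma_\ell(s_0+z)}{\sigma_\ell(s_0)}=\int_0^\infty(\cosh zt-1)e^{-\ell t}j(t)\,dt.
$$
The case $\ell=0$, $z=b$ is \eqref{logk}. Now take real parts at $z=b+i\xi$ and $z=i\xi$, and subtract:
$$
\log\frac{|\sigma_\ell(s_0+b+i\xi)|}{\sigma_\ell(s_0+i\xi)}
=\int_0^\infty(\cosh bt-1)\cos(\xi t)e^{-\ell t}j(t)\,dt\le-\log\kappa(b).\qedhere
$$
\end{proof}

\begin{thm}\label{key}
Let $0\le b<E$, and let $\eta$ be a positive radial $C^1$ function on $\R^N\setminus\{0\}$ with $|x||\nabla\eta|\le b\eta$. Then for every measurable $f\ge0$
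\begin{equation}\label{keyi}
\kappa(b)\,D(f\eta^2,f)\le D(f\eta).
\end{equation}
\end{thm}

\begin{proof}
Put $g=f\eta\ge0$. Since $|\log(\eta(x)/\eta(y))|\le b\,|\log(|x|/|y|)|$, the symmetry of the kernel gives
\begin{align*}
D(f\eta^2,f)&=\iint I_\alpha(x,y)g(x)g(y)\cosh\Bigl(\log\frac{\eta(x)}{\eta(y)}\Bigr)dx\,dy\\
&\le\iint I_\alpha(x,y)g(x)g(y)\cosh\Bigl(b\log\frac{|x|}{|y|}\Bigr)dx\,dy=D(|x|^bg,|x|^{-b}g).
\end{align*}
It remains to bound the last expression by $D(g)/\kappa(b)$. By monotone convergence we may suppose that $g$ is bounded and supported in an annulus. Write $g=|x|^{-s_0}G(t,\omega)$, where $t=\log|x|$ and $\omega=x/|x|$. The operator
$$
T_bG=|x|^{s_0+b-\alpha}I_\alpha(|x|^{-s_0-b}G)
$$
commutes with rotations and with translations in $t$. Its kernel is positive with total mass $\sigma(s_0+b)$, so it is bounded on $L^2(\R\times S^{N-1})$. By \eqref{mellin} it multiplies $e^{-i\xi t}S_\ell$ by $\sigma_\ell(s_0+b+i\xi)$. Plancherel's theorem and Lemma \ref{symbol} now give
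$$
D(|x|^bg,|x|^{-b}g)=(G,T_bG)\le\kappa(b)^{-1}(G,T_0G)=\kappa(b)^{-1}D(g).\qedhere
$$
\end{proof}

\begin{rem}
For $\mu=f\,dx$, the cross energy \eqref{cross} equals $D(f\eta^2,f)-D(f\eta)$ whenever these terms are finite. So \eqref{keyi} is the bound announced in the Introduction. Its constant is optimal. Indeed, take $\eta=|x|^{-b}$ and $f\eta=|x|^{-s_0}1_{\{1/m\le|x|\le m\}}$. Then $D(f\eta)$ and $D(f\eta^2,f)$ are asymptotic to $2|S^{N-1}|\log m$ times $\sigma(s_0)$ and $\sigma(s_0+b)$ respectively.
\end{rem}

\section{Schr\"odinger forms and local estimates}
For a solution $u$ we always write
$$
F=|u|^p,\qquad w=I_\alpha F.
$$
Then $F$ is $C^1$ and $w$ is continuous. If $p<2$, we set $|u|^{p-2}=\infty$ on $\{u=0\}$, with the convention $0\cdot\infty=0$. We recall that $D(g)\ge0$ for every bounded function $g$ with compact support.

\begin{defi}
\begin{enumerate}
\item A solution $u$ is \emph{stable in an open set} $\Omega$ if $\cE^u(\varphi)\ge0$ for all $\varphi\in C_c^1(\Omega)$. It is \emph{stable} if this holds for $\Omega=\R^N$. It is \emph{stable outside a compact set} if this holds for the complement of some compact set.
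\item A solution $u$ has \emph{finite energy} if $\int(|\nabla u|^2+|x|^{-2}u^2+wF)\,dx<\infty$.
\end{enumerate}
\end{defi}

For $0\le\eta\in C_c^1(\R^N)$ put
$$
X(\eta)=D(F\eta^2,F)=\int wF\eta^2dx,\qquad Y(\eta)=D(F\eta).
$$
Thus $X(\eta)-Y(\eta)\ge0$ is the cross energy \eqref{cross} of $F\,dx$. Multiplying \eqref{ch} by $u\eta^2$, we obtain
\begin{equation}\label{id}
\int|\nabla(u\eta)|^2dx=X(\eta)+\int u^2|\nabla\eta|^2dx.
\end{equation}
In particular, $u$ has finite energy as soon as $|x|^{-2}u^2+wF$ is integrable. If $u$ is stable in a neighbourhood of the support of $\eta$, then $\cE^u(u\eta)\ge0$, that is,
\begin{equation}\label{st}
(p-1)X(\eta)+pY(\eta)\le\int|\nabla(u\eta)|^2dx.
\end{equation}

Given $x_0$, we denote the mean of $f$ over $B(x_0,r)$ by $\av f_r$, and we put
$$
W_r=\int F(y)(r+|y-x_0|)^{\alpha-N}dy.
$$
Directly from the form of the kernel,
\begin{equation}\label{wr}
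w\ge c\,r^\alpha\av F_r\ \text{ on }B(x_0,r),\qquad r^\alpha\av F_r\le CW_r,\qquad\av w_r\le CW_r.
\end{equation}
In this section the constants depend only on $N$, $\alpha$ and $p$.

\begin{lem}\label{local}
Suppose that $u$ is stable in $B(x_0,2r)$. Then
\begin{gather}
\av F_r\le Cr^{-p\theta},\label{l1}\\
\av{|\nabla u|^2+r^{-2}u^2+wF}_r\le Cr^{-2}\av{|u|}_{2r}^2+C\av F_{2r}W_r.\label{l2}
\end{gather}
If $p>2$, the last term in \eqref{l2} can be omitted.
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(B(x_0,2r))$ with $0\le\chi\le1$, $\chi=1$ on $B(x_0,r)$ and $|\nabla\chi|\le2/r$. Let $\eta=\chi^N$, $X=X(\eta)$ and $Y=Y(\eta)$. By \eqref{id} and \eqref{st},
\begin{equation}\label{cac}
(p-2)X+pY\le\int u^2|\nabla\eta|^2dx\le Cr^{-2}\int u^2\chi^{2N-2}dx.
\end{equation}

Suppose $p\ge2$ and put $M=r^{-N}\int F\eta\,dx$. Then $Y\ge cr^{N+\alpha}M^2$. Since $(N-1)p\ge N$, H\"older's inequality bounds the right side of \eqref{cac} by $Cr^{N-2}M^{2/p}$. This gives \eqref{l1}.

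Suppose $p<2$; we may assume $\av F_r>0$. From $\cE^u(\chi)\ge0$ we get $\av{w|u|^{p-2}}_r\le Cr^{-2}$. By Jensen's inequality, $\av{|u|^{p-2}}_r\ge\av F_r^{1-2/p}$. Together with \eqref{wr} this yields $r^\alpha\av F_r^{2-2/p}\le Cr^{-2}$, which is \eqref{l1}.

We next estimate the cross energy
$$
X-Y=\iint_{\{\chi(x)>\chi(y)\}}(\eta(x)-\eta(y))^2I_\alpha(x,y)F(x)F(y)\,dx\,dy.
$$
Given $\varepsilon>0$, choose $\delta>0$ so that $(\eta(x)-\eta(y))^2\le\varepsilon\eta(x)\eta(y)$ whenever $(1-\delta)\chi(x)\le\chi(y)\le\chi(x)$. For the remaining pairs, $x\in B(x_0,2r)$ and $|x-y|\ge\delta r\chi(x)/2$. Hence $|x-y|\ge c_\delta\chi(x)(r+|y-x_0|)$, and so
$$
\eta(x)^2I_\alpha(x,y)\le C_\delta(r+|y-x_0|)^{\alpha-N}.
$$
Therefore $X\le(1+\varepsilon)Y+C_\varepsilon J$, where $J=r^N\av F_{2r}W_r$. We fix $\varepsilon$ with $p-2+p/(1+\varepsilon)>0$. Then \eqref{cac} and \eqref{id} give
\begin{equation}\label{cac2}
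X\le\int|\nabla(u\eta)|^2dx\le Cr^{-2}\int u^2\chi^{2N-2}dx+CJ.
\end{equation}
If $p>2$, this follows from \eqref{cac} and \eqref{id} without the term $J$.

Since $2N^2/(N+2)\le2N-2$, the inequalities of H\"older, Sobolev and Young show that for any $\varepsilon'>0$
\begin{align*}
r^{-2}\int u^2\chi^{2N-2}dx&\le r^{-2}\|u\eta\|_{2N/(N-2)}^{2N/(N+2)}\Bigl(\int_{B(x_0,2r)}|u|\,dx\Bigr)^{4/(N+2)}\\
&\le\varepsilon'\int|\nabla(u\eta)|^2dx+C_{\varepsilon'}r^{N-2}\av{|u|}_{2r}^2.
\end{align*}
Absorbing the gradient term in \eqref{cac2}, we obtain \eqref{l2}.
\end{proof}

The second half of the next proof is the Pohozaev identity for \eqref{ch} (cf.\ \cite{MV1}).

\begin{lem}\label{poh}
If a non-trivial solution $u$ has finite energy, then $u$ is not stable and $p=p_S$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R^N)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$, and put $\chi_m=\chi(\cdot/m)$. Taking $\eta=\chi_m$ in \eqref{id} and letting $m\to\infty$, we get $\int|\nabla u|^2dx=D(F)>0$. If $u$ were stable, \eqref{st} would give $(2p-1)D(F)\le D(F)$, which is impossible.

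Let $\Xi$ be a smooth vector field with compact support. Multiplying \eqref{ch} by $\Xi\cdot\nabla u$, we have
\begin{equation}\label{p1}
\int\Bigl(\sum_{i,k}\partial_i\Xi_k\,\partial_iu\,\partial_ku-\frac12|\nabla u|^2\dv\Xi\Bigr)dx=\frac1p\int w\,\Xi\cdot\nabla F\,dx.
\end{equation}
Moreover,
\begin{equation}\label{p2}
\int w\,\Xi\cdot\nabla F\,dx=\iint I_\alpha(x,y)F(x)F(y)\Bigl(E\,\frac{(\Xi(x)-\Xi(y))\cdot(x-y)}{|x-y|^2}-\dv\Xi(x)\Bigr)dx\,dy.
\end{equation}
To see this, replace $|x-y|^2$ by $|x-y|^2+\varepsilon$ in the kernel, integrate by parts, symmetrize, and let $\varepsilon\to0$. The fields $\Xi=\chi_m(x)x$ are uniformly Lipschitz, so dominated convergence gives
$$
\frac{N-2}2\int|\nabla u|^2dx=\frac{N+\alpha}{2p}D(F).
$$
Hence $p=p_S$.
\end{proof}

\section{Liouville theorems}
In this section the constants may depend on the solution $u$. Define
$$
\Lambda(b)=\Bigl(1-\frac{b^2}H\Bigr)\bigl(p-1+p\,\kappa(b)\bigr),\qquad0\le b<E.
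$$
This function is continuous, and $\Lambda(0)=2p-1>1$. Since $H-\tau^2=\theta(N-2-\theta)$, condition \eqref{JL} says that $0<\tau<E$ and $\Lambda(\tau)\le1$.

\begin{lem}\label{below}
Suppose that $p<p_\infty$ and that \eqref{JL} fails. If $u$ is stable outside a compact set, then $u$ has finite energy.
\end{lem}

\begin{proof}
Put $\tau_+=\max(\tau,0)$. By assumption $\tau_+<E$ and $\Lambda(\tau_+)>1$. Fix $b\in(\tau_+,E)$ with $\Lambda(b)>1$, and let $u$ be stable in $\{|x|>r_0\}$.

For large $r$, cover $A_r=\{r\le|x|\le2r\}$ by a bounded number of balls of radius $r/8$ centred in $A_r$. By \eqref{l1} and \eqref{rel}, $\int_{A_r}F\,dx\le Cr^{E+\tau}$. Hence $\int_{\{|x|<r\}}F\,dx\le Cr^{E+\tau_+}$. Since $\tau_+<E$, a dyadic summation gives
$$
\int F(y)(r+|y|)^{\alpha-N}dy\le Cr^{\tau_+-E}.
$$
On the doubled balls of the covering, \eqref{l1} bounds the means of $F$ and $|u|$ by $Cr^{-p\theta}$ and $Cr^{-\theta}$. So \eqref{l2} shows that the integral of $|\nabla u|^2+|x|^{-2}u^2+wF$ over $A_r$ is at most $Cr^{2\tau_+}$. Consequently
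\begin{equation}\label{growth}
\int\bigl(|\nabla u|^2+|x|^{-2}u^2+wF\bigr)(1+|x|)^{-2b}dx<\infty.
\end{equation}

Take a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ for $|x|\le r_0+1$, and $\zeta=1$ for $|x|\ge r_0+2$. For $L\ge1$ let
$$
\eta_L=(1+|x|^2/L^2)^{-b/2},\qquad\eta=\zeta\eta_L,\qquad A=\int|\nabla(u\eta)|^2dx.
$$
By \eqref{growth}, $A<\infty$. Also by \eqref{growth}, applying \eqref{id}, \eqref{st} and Hardy's inequality with $\eta\chi_m$ in place of $\eta$ and letting $m\to\infty$ shows that they remain valid for $\eta$. Below, $C$ is independent of $L$.

Since $|x||\nabla\eta_L|\le b\eta_L$ and $\nabla\zeta$ has compact support, Hardy's inequality gives
$$
\int u^2|\nabla\eta|^2dx\le b^2\int\frac{(u\eta)^2}{|x|^2}dx+C\le\frac{b^2}HA+C.
$$
Thus $X(\eta)\ge(1-b^2/H)A-C$ by \eqref{id}. On the other hand, Theorem \ref{key} with $f=\zeta F$ and the weight $\eta_L$ gives
$$
X(\eta)\le D(\zeta F\eta_L^2,\zeta F)+D(F,(1-\zeta)F)\le\kappa(b)^{-1}Y(\eta)+C.
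$$
Inserting both estimates in \eqref{st}, we find
$$
A\ge\bigl(p-1+p\,\kappa(b)\bigr)X(\eta)-C\ge\Lambda(b)A-C.
$$
So $A$ is bounded independently of $L$, and the same is true of $X(\eta)$ and $\int|x|^{-2}(u\eta)^2dx$. The lemma follows from Fatou's lemma as $L\to\infty$.
\end{proof}

We turn to the case $p\ge p_\infty$. Here $\alpha>2$, $p>2$, and
\begin{equation}\label{nu}
\nu:=\frac\alpha2-1-\frac\alpha p\ge0.
\end{equation}

\begin{lem}\label{eps}
Suppose that $p\ge p_\infty$ and that $u$ is stable outside a compact set. Then, as $|x|\to\infty$,
\begin{equation}\label{small}
u(x)=o(|x|^{-\alpha/p}),\qquad|x|^2w(x)|u(x)|^{p-2}\to0.
\end{equation}
\end{lem}

\begin{proof}
Let $|x_0|$ be large and $\rho=|x_0|/4$, so that $u$ is stable in $B(x_0,2\rho)$. Put
$$
m(r)=\av{|u|}_r,\qquad K=\max_{\rho/2\le r\le2\rho}m(r),\qquad W=W_\rho+\rho^{\alpha/2-1}K.
$$
If $K=0$, then $u(x_0)=0$ and there is nothing to estimate. So let $K>0$. We have $W_\rho\le C\int F(y)(|x_0|+|y|)^{\alpha-N}dy$, which tends to $0$ as $|x_0|\to\infty$ by dominated convergence. By \eqref{wr}, $K^p\le C\rho^{-\alpha}W_\rho$. Hence
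\begin{equation}\label{KW}
K=o(\rho^{-\alpha/p}),\qquad W=o(\rho^\nu),\qquad\varepsilon:=\rho^2K^{p-2}W=o(\rho^{-\nu}).
\end{equation}

Suppose that $0<r_1\le\rho/2$ and $m\le2K$ on $[r_1,2\rho]$. For $r\in[r_1,\rho]$, Lemma \ref{local} gives $\av{wF}_r\le Cr^{-2}K^2$. Then \eqref{wr} gives $r^\alpha\av F_r\le Cr^{\alpha/2-1}K$. Summing over the radii $2^kr\le\rho$ and using $\alpha>2$, we obtain
\begin{equation}\label{wW}
\av w_r\le CW_r\le CW,\qquad r_1\le r\le\rho.
\end{equation}
By H\"older's inequality,
$$
\av{w|u|^{p-1}}_r\le\av{wF}_r^{1-1/p}\av w_r^{1/p}\le Cr^{-2+2/p}K^{2-2/p}W^{1/p}.
$$
Kato's inequality $-\Delta|u|\le w|u|^{p-1}$ and the mean value formula now give
$$
m(r_1)\le m(\rho/2)+\frac12\int_{r_1}^{\rho/2}r\av{w|u|^{p-1}}_r\,dr\le K(1+C\varepsilon^{1/p}).
$$
For large $|x_0|$ the right side is at most $3K/2$. By the continuity of $m$, it follows that $m\le2K$ on all of $(0,2\rho]$. Letting $r\to0$ here and in \eqref{wW}, we get $|u(x_0)|\le2K$ and $w(x_0)\le CW$. Now \eqref{small} follows from \eqref{KW}.
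\end{proof}

\begin{lem}\label{barrier}
A solution which satisfies \eqref{small} has finite energy.
\end{lem}

\begin{proof}
Fix $0<\lambda<\min(\alpha/p,1/2)$ and put $\varepsilon=\lambda(N-2-\lambda)$. For some $L$ we have $w|u|^{p-2}\le\varepsilon|x|^{-2}$ on $\{|x|\ge L\}$, so that $-\Delta|u|\le\varepsilon|x|^{-2}|u|$ there. For $C,\delta>0$ the function
$$
v=C|x|^{2-N+\lambda}+\delta|x|^{-\lambda}
$$
is a positive solution of $-\Delta v=\varepsilon|x|^{-2}v$. Hence $|u|/v$ is a subsolution of $\dv(v^2\nabla\,\cdot\,)$ in $\{|x|>L\}$, and it tends to $0$ at infinity. Choose $C$, independently of $\delta$, so that $|u|\le v$ on $\{|x|=L\}$. The maximum principle and the limit $\delta\to0$ give $|u|\le C|x|^{2-N+\lambda}$ for $|x|\ge L$. Thus $|x|^{-2}u^2$ is integrable. So is $wF$, because $wF\le\varepsilon|x|^{-2}u^2$ for $|x|\ge L$.
\end{proof}

\begin{thm}\label{liou}
Suppose that \eqref{JL} fails. Then every stable solution of \eqref{ch} is zero. Every solution stable outside a compact set has finite energy, and it is zero unless $p=p_S$.
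\end{thm}

\begin{proof}
Finite energy follows from Lemma \ref{below} if $p<p_\infty$, and from Lemmas \ref{eps} and \ref{barrier} if $p\ge p_\infty$. The remaining assertions follow from Lemma \ref{poh}.
\end{proof}

\section{Existence of stable solutions}
Until Theorem \ref{main} we assume \eqref{JL}. In particular $\alpha<p\theta<N$ and $0<\theta<N-2$. Define the singular solution $u_s$ by
$$
u_s(x)=c_s|x|^{-\theta},\qquad c_s^{2p-2}\sigma(p\theta)=\theta(N-2-\theta).
$$
For a function $U$ of $t=\log|x|$, define $PU$ and $QU$ by
$$
I_\alpha(|x|^{-p\theta}U)=\sigma(p\theta)|x|^{\alpha-p\theta}PU,\qquad
I_2(|x|^{-\theta-2}U)=\frac{|x|^{-\theta}}{\theta(N-2-\theta)}QU.
$$
Both operators are convolutions in $t$ with strictly positive probability densities. By \eqref{mellin}, $e^{\lambda t}$ is an eigenfunction of $P$ for $p\theta-N<\lambda<p\theta-\alpha$, and of $Q$ for $\theta+2-N<\lambda<\theta$. In particular,
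\begin{equation}\label{eig}
Pe^{-\tau t}=\kappa(\tau)e^{-\tau t},\qquad Qe^{-\tau t}=(1-\tau^2/H)e^{-\tau t}.
\end{equation}
The function $u=u_sU$ satisfies $u=I_2(u^{p-1}I_\alpha u^p)$ away from the origin if and only if
$$
U=T(U):=Q\bigl[U^{p-1}P(U^p)\bigr].
$$

Let $\mathcal M$ be the set of non-decreasing functions from $\R$ to $[0,1]$. The map $T$ sends $\mathcal M$ to continuous members of $\mathcal M$. It preserves order, commutes with translations, and is continuous under pointwise convergence of sequences. Moreover $T(U)(\pm\infty)=U(\pm\infty)^{2p-1}$. The next construction follows the approach of Weinberger \cite{We} to fronts of monotone recursions.

\begin{lem}\label{front}
There is a strictly positive $U\in\mathcal M$ with $U=T(U)$, $U(-\infty)=0$ and $U(\infty)=1$.
\end{lem}

\begin{proof}
For $0<\delta<\log2$ put $V_\delta(t)=\exp(-\delta e^{-\tau t})$. We apply Jensen's inequality to $P$ and then to $Q$. By \eqref{eig} and $\Lambda(\tau)\le1$, this gives
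$$
T(V_\delta)\ge\exp\bigl(-\Lambda(\tau)\delta e^{-\tau t}\bigr)\ge V_\delta.
$$
Let $c_\delta=e^{-\delta}$ on $(-\infty,0]$ and $c_\delta=1$ on $(0,\infty)$, so that $V_\delta\le c_\delta$. The iterates of $V_\delta$ under the map $U\mapsto\min(T(U),c_\delta)$ increase to some $U_\delta\in\mathcal M$ with
$$
V_\delta\le U_\delta=\min(T(U_\delta),c_\delta).
$$
The limit $l=U_\delta(-\infty)$ satisfies $l<1$ and $l\le l^{2p-1}$, so $l=0$. Also $U_\delta$ is continuous on $(-\infty,0]$, and $U_\delta(0)=e^{-\delta}>1/2$. Hence $U_\delta(t_\delta)=1/2$ for some $t_\delta$.

By Helly's theorem, $U_\delta(\cdot+t_\delta)$ converges pointwise to some $U\in\mathcal M$ along a sequence $\delta\to0$. Since $|U_\delta-T(U_\delta)|\le1-e^{-\delta}$, we have $U=T(U)$ and $U(0)=1/2$. The limits of $U$ at $\pm\infty$ solve $l=l^{2p-1}$, so they are $0$ and $1$. Positivity follows from that of the kernels.
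\end{proof}

\begin{lem}\label{reg}
The function $u=u_sU$ extends to a positive solution of \eqref{ch} on $\R^N$.
\end{lem}

\begin{proof}
Fix $0<\lambda<\min(\theta,p\theta-\alpha)$. There is $C_0$ such that $QP(\delta+e^{\lambda t})\le C_0(\delta+e^{\lambda t})$ for all $\delta\ge0$. Choose $t_0$ with $U^{p-1}\le1/(2C_0)$ on $(-\infty,t_0]$. For $\delta>0$ let $m_\delta=\sup U/(\delta+e^{\lambda t})$, which is finite. Then
$$
U^p\le\frac{m_\delta}{2C_0}(\delta+e^{\lambda t})+e^{\lambda(t-t_0)}.
$$
Since $U\le QP(U^p)$, we obtain $m_\delta\le m_\delta/2+C_0e^{-\lambda t_0}$. Letting $\delta\to0$ gives $U\le Ce^{\lambda t}$.

Let $\lambda^*>0$ be the supremum of those $\lambda\in(0,\theta)$ for which $e^{-\lambda t}U$ is bounded. As $U\le1$, such a bound persists when $\lambda\ge0$ is decreased. Thus $e^{-\lambda t}P(U^p)$ is bounded for $0\le\lambda<\min(p\lambda^*,p\theta-\alpha)$. By the equation $U=T(U)$, the function $e^{-\lambda t}U$ is then bounded for $0\le\lambda<\min(\theta,\lambda')$, where
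$$
\lambda'=(p-1)\lambda^*+\min(p\lambda^*,p\theta-\alpha).
$$
We claim that $\lambda'>\lambda^*$. Indeed, $(2p-1)\lambda^*>\lambda^*$. Also the affine function $\lambda\mapsto(p-2)\lambda+p\theta-\alpha$ is positive on $[0,\theta]$, being positive at $0$ and equal to $2$ at $\theta$. Hence $\lambda^*=\theta$.

It follows that $u\in L^q_{\rm loc}(\R^N)$ for every $q<\infty$. The integrability condition at infinity holds because $u\le u_s$ and $p\theta>\alpha$. So $w=I_\alpha u^p$ is locally H\"older continuous, and $u=I_2(wu^{p-1})$ is a positive $C^1$ function on $\R^N$. By Schauder's theory, $u$ is $C^2$ and solves \eqref{ch}.
\end{proof}

\begin{lem}\label{stab}
The solution $u$ of Lemma \ref{reg} is stable.
\end{lem}

\begin{proof}
For $\lambda>1$, the function $u_\lambda(x)=\lambda^\theta u(\lambda x)=u_s(x)U(t+\log\lambda)$ is a solution, and $u_\lambda\ge u$. Hence
$$
-\Delta(u_\lambda-u)\ge w(u_\lambda^{p-1}-u^{p-1})+u^{p-1}I_\alpha(u_\lambda^p-u^p).
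$$
As $\lambda\downarrow1$, the quotient $(u_\lambda-u)/(\lambda-1)$ converges in $C^1_{\rm loc}$ to $h=\theta u+x\cdot\nabla u\ge0$. By Fatou's lemma, for $0\le\psi\in C_c^1(\R^N)$,
$$
\int\nabla h\cdot\nabla\psi\,dx\ge(p-1)\int wu^{p-2}h\psi\,dx+pD(u^{p-1}\psi,u^{p-1}h).
$$
Thus $h$ is superharmonic, and it is positive because $h(0)>0$. Given $\varphi\in C_c^1(\R^N)$, take $\psi=\varphi^2/h$. We have $\nabla h\cdot\nabla\psi\le|\nabla\varphi|^2$ and
$$
\varphi(x)^2\frac{h(y)}{h(x)}+\varphi(y)^2\frac{h(x)}{h(y)}\ge2\varphi(x)\varphi(y).
$$
Symmetrizing the term $D(u^{p-1}\psi,u^{p-1}h)$, we conclude that $\cE^u(\varphi)\ge0$.
\end{proof}

\begin{thm}\label{main}
Let $N\ge3$, $0<\alpha<N$ and $p>1$.
\begin{enumerate}
\item Equation \eqref{ch} has a non-trivial stable solution if and only if \eqref{JL} holds. In that case there is one which is positive and radial, lies below $u_s$, and satisfies $u/u_s\to1$ at infinity.
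\item Equation \eqref{ch} has a non-trivial solution stable outside a compact set if and only if \eqref{JL} holds or $p=p_S$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{liou} and Lemmas \ref{front}--\ref{stab}, it only remains to give an example for $p=p_S$. The potential $I_\alpha(1+|x|^2)^{-(N+\alpha)/2}$ is a constant multiple of $(1+|x|^2)^{-E}$ (\cite[Section 4.3]{LL}). So $u=c(1+|x|^2)^{-(N-2)/2}$ is a solution for a suitable $c>0$. Here $wu^{p-2}=O(|x|^{-4})$ and $u^{p-1}\in L^{2N/(\alpha+2)}$. Let $\varphi$ be supported in $\{|x|>r\}$. The Hardy--Littlewood--Sobolev, H\"older and Sobolev inequalities give
$$
D(u^{p-1}\varphi)\le C\|u^{p-1}1_{\{|x|>r\}}\|_{2N/(\alpha+2)}^2\|\nabla\varphi\|_2^2,
$$
and Hardy's inequality gives $\int wu^{p-2}\varphi^2dx\le Cr^{-2}\|\nabla\varphi\|_2^2$. Hence $\cE^u(\varphi)\ge0$ if $r$ is large.
\end{proof}

\section{The Joseph--Lundgren condition: Dimensions and radial solutions}

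\begin{ex}
Let $\alpha=2$. Then $E^2=H$, and $\kappa(\tau)=y$ with $y=1-\tau^2/H$. Since
\begin{equation}\label{fact}
y(p-1+py)-1=(py-1)(y+1),
\end{equation}
the second inequality in \eqref{JL} becomes $p\theta(N-2-\theta)\le H$, with $\theta=2/(p-1)$. This is the classical condition. So Theorem \ref{main} recovers the result of \cite{Lei} and extends it to sign-changing solutions.
\end{ex}

For general $\alpha$ we put $n=N-2$, $a=\alpha/2$, $s=p\theta$, and
$$
k_N(s)=\frac{\Gamma(\frac{N-\alpha}4)^2}{\Gamma(\frac{N+\alpha}4)^2}\cdot\frac{\Gamma(\frac s2+1)\,\Gamma(\frac{N+\alpha-s}2)}{\Gamma(\frac{s-\alpha}2+1)\,\Gamma(\frac{N-s}2)},
$$
where $N$ may be real. If $0<\tau<E$, then $\max(1+a,2a)<s<s_0$ and $s\kappa(\tau)=(s-\alpha)k_N(s)$. Therefore
\begin{equation}\label{f}
H\Lambda(\tau)=(n-\theta)\bigl(1+a+(s-\alpha)k_N(s)\bigr).
\end{equation}
Let $\psi=\Gamma'/\Gamma$. The function $\Psi(x)=\psi(x+a)-\psi(x)$ is decreasing on $(0,\infty)$, and
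$$
2\,\partial_s\log k_N=\Psi\Bigl(\frac{s-\alpha}2+1\Bigr)-\Psi\Bigl(\frac{N-s}2\Bigr),\qquad
2\,\partial_N\log k_N=\Psi\Bigl(\frac{N-s}2\Bigr)-\Psi\Bigl(\frac{N-\alpha}4\Bigr).
$$
So $k_N$ is log-concave in $s$, non-decreasing in $s$ for $s\le s_0-1$, and non-increasing in $N$ as long as $s\le(N+\alpha)/2$.

\begin{thm}\label{range}
\begin{enumerate}
\item If $N\le10$, then \eqref{JL} fails for all $\alpha$ and $p$.
\item If $N\ge11$ and $\alpha\le2$, there is a number $p_{JL}(N,\alpha)\in(p_S,\infty)$ such that \eqref{JL} holds if and only if $p\ge p_{JL}(N,\alpha)$.
\item If $\alpha>2$ and $N>\alpha+4+2\sqrt{\alpha+2}$, then \eqref{JL} holds for all $p<p_\infty$ sufficiently close to $p_\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We first show that $k_{10}\ge1$ on $[\max(1+a,2a),5+a]$. By log-concavity it suffices to check the endpoints. We have $k_{10}(5+a)=(5+a)/(5-a)>1$. For $a\le1$,
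\begin{equation}\label{k10}
k_{10}(1+a)=\frac{(3-a)(5+a)(7+a)}{(3+a)(5-a)(7-a)}=1+\frac{2a(1-a^2)}{(3+a)(5-a)(7-a)}\in\Bigl[1,\frac{37}{36}\Bigr].
\end{equation}
For the other case consider, on $0\le a<5$,
$$
\Phi(a)=\log k_{10}(2a)=\log\frac{24\,\Gamma(\frac{5-a}2)^2\,\Gamma(1+a)}{\Gamma(\frac{5+a}2)^2\,\Gamma(5-a)}.
$$
Then $\Phi(0)=\Phi(1)=0$ and
$$
\Phi''(a)=\Bigl[\tfrac12\psi'\bigl(\tfrac{5-a}2\bigr)-\psi'(5-a)\Bigr]+\Bigl[\psi'(1+a)-\tfrac12\psi'\bigl(\tfrac{5+a}2\bigr)\Bigr].
$$
The first bracket is positive by the duplication formula. The second is positive because $\psi'(x)>1/x$ for $x>0$ and $\psi'(x)<1/(x-1)$ for $x>1$. Hence $\Phi$ is convex, and $\Phi\ge0$ on $[1,5)$.

Now let $N\le10$ and $0<\tau<E$. Then $k_N(s)\ge k_{10}(s)\ge1$, and \eqref{f} gives $H\Lambda(\tau)\ge(n-\theta)(\theta+2)$. The last expression is concave in $\theta$. It equals $2n\ge H$ at $\theta=0$, and it exceeds $H$ at $\theta=n/2$. Thus $\Lambda(\tau)>1$.

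(2) Here $n\ge9$ and $n/2\le E\le n/2+1$. As $p$ runs over $(p_S,\infty)$, $\tau$ increases from $0$ to $n/2$. Since $\alpha\le2$, we have $j(t)\le2e^{-Et}/t$, and \eqref{logk} gives
$$
\kappa(\tau)\ge1-\frac{\tau^2}{E^2},\qquad\text{that is,}\qquad k_N(s)\ge\frac{s(E+\tau)}{E^2}.
$$
In particular $\kappa(\tau)\ge y=1-\tau^2/H$. If $\tau\le2$, then
$$
pyH=s(n/2+\tau)\ge(n/2+1-\tau)(n/2+\tau)>H,
$$
so $\Lambda(\tau)>1$ by \eqref{fact}.

Let $2\le\tau<n/2$. We regard \eqref{f} as a function $f(\tau)$, with $n-\theta=n/2+\tau$ and $s=E+\alpha-\tau$. Since $\partial_sk_N\ge0$ in this range,
$$
f'(\tau)\le1+a-(2\tau-1+a)k_N(s)\le1+a-E^{-2}(2\tau-1)(E+\alpha-\tau)(E+\tau).
$$
The product of the three linear factors is log-concave on $[2,n/2]$. At $\tau=2$ it is at least $3(E^2-4)>2E^2$. At $\tau=n/2$ it equals $(n-1)(1+a)(E+n/2)>(1+a)E^2$. Therefore $f'<0$. Finally, by \eqref{k10} and the monotonicity in $N$,
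$$
\lim_{\tau\to n/2}f(\tau)=n\bigl(1+a+(1-a)k_N(1+a)\bigr)\le n\Bigl(2+\frac1{36}\Bigr)<H.
$$
So $f$ crosses the level $H$ exactly once.

(3) As $p\uparrow p_\infty$, we have $s\to\alpha$ and $\theta\to a-1$, so \eqref{f} tends to $(N-1-a)(1+a)$. This is less than $H$ precisely when $(N-4-\alpha)^2>4(\alpha+2)$.
\end{proof}

We finish by showing that $p_\infty$ also appears without any stability assumption.

\begin{thm}\label{radial}
Equation \eqref{ch} has a positive radial solution if and only if $p_S\le p<p_\infty$.
\end{thm}

\begin{proof}
Let $B_L=B(0,L)$ with $0<L\le\infty$. Consider a positive radial solution of
\begin{equation}\label{ball}
-\Delta u=u^{p-1}I_\alpha(1_{B_L}u^p)\quad\text{in }B_L.
\end{equation}
It is decreasing. For $r\le L/2$ we have $-\Delta u\ge cr^\alpha u(r)^{2p-1}$ on $B_r$. Hence $-u'\ge cr^{\alpha+1}u(r)^{2p-1}$ on $[r,2r)$, and so $u(r)\ge cr^{\alpha+2}u(r)^{2p-1}$. By monotonicity,
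\begin{equation}\label{dec}
u(r)\le Cr^{-\theta},\qquad0<r<L,
\end{equation}
with $C$ depending only on $N$, $\alpha$ and $p$.

Let $L=\infty$. If $p<p_S$, then $\theta>(N-2)/2$ and $p\theta>s_0$. By \eqref{dec} and the Hardy--Littlewood--Sobolev inequality, $u$ has finite energy. If $p\ge p_\infty$, then $w\le w(0)$ and
$$
r^\alpha u(r)^p\le C\int_{\{r/2<|y|<r\}}F|y|^{\alpha-N}dy\to0.
$$
By \eqref{nu} this implies \eqref{small}, so $u$ has finite energy by Lemma \ref{barrier}. In both cases Lemma \ref{poh} gives a contradiction.

Now let $p_S\le p<p_\infty$ and $0<\varepsilon\le1/2$. For a continuous, radial, non-increasing function $v:\overline B_1\to[\varepsilon,1]$, let $g$ solve $-\Delta g=v^{p-1}I_\alpha(1_{B_1}v^p)$ in $B_1$ with $g=0$ on $\partial B_1$. The map $v\mapsto\varepsilon+(1-\varepsilon)g/g(0)$ is a continuous compact self-map of this closed convex set of functions. By Schauder's theorem it has a fixed point. After a dilation we obtain a solution $u_\varepsilon$ of \eqref{ball} on some ball $B_{L_\varepsilon}$, with $u_\varepsilon(0)=1$ and $u_\varepsilon(L_\varepsilon)=\varepsilon$.

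By \eqref{dec} and $p\theta>\alpha$, the right side of \eqref{ball} is bounded uniformly in $\varepsilon$. So $|u_\varepsilon'(r)|\le Cr$, $|u_\varepsilon''|\le C$, and $L_\varepsilon$ is bounded away from zero. Along a sequence $\varepsilon\to0$ we have $L_\varepsilon\to L\in(0,\infty]$, and $u_\varepsilon$ converges to a positive radial solution $u$ of \eqref{ball} with $u(0)=1$. The potential passes to the limit by \eqref{dec} and dominated convergence.

Suppose $L<\infty$. Then $u(L)=0$ and $u'(L)<0$, and $F=1_{B_L}u^p$ is $C^1$. Multiplying \eqref{ball} by $u$ and by $x\cdot\nabla u$, and using \eqref{p2}, we get
$$
\frac L2\int_{\partial B_L}|\nabla u|^2dS=\Bigl(\frac{N+\alpha}{2p}-\frac{N-2}2\Bigr)D(F)\le0.
$$
This is impossible, so $L=\infty$.
\end{proof}

\begin{rem}
For $\alpha>2$, Theorem \ref{main} decides every exponent $p$, but we have not shown that the exponents satisfying \eqref{JL} form an interval. We also do not know whether, for $p\ge p_\infty$, there are non-radial positive solutions which are unstable outside every compact set.
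\end{rem}

\begin{thebibliography}{99}

\bibitem{CDG} W. Chen, L. Dupaigne and M. Ghergu, \emph{A new critical curve for the Lane--Emden system}, Discrete Contin. Dyn. Syst. \textbf{34} (2014); arXiv:1302.4685.

\bibitem{DDWW} J. D\'avila, L. Dupaigne, K. Wang and J. Wei, \emph{A monotonicity formula and a Liouville-type theorem for a fourth order supercritical problem}, Adv. Math. \textbf{258} (2014).

\bibitem{DDW} J. D\'avila, L. Dupaigne and J. Wei, \emph{On the fractional Lane--Emden equation}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem{DGH} L. Dupaigne, M. Ghergu and H. Hajlaoui, \emph{Asymptotically homogeneous solutions of the supercritical Lane--Emden system}, arXiv:2312.07097.

\bibitem{F} A. Farina, \emph{On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. \textbf{87} (2007).

\bibitem{He} I. W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. \textbf{53} (1977).

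\bibitem{JL} D. D. Joseph and T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. \textbf{49} (1973).

\bibitem{Le} P. Le, \emph{On classical solutions to the Hartree equation}, J. Math. Anal. Appl. \textbf{485} (2020).

\bibitem{Lei} Y. Lei, \emph{Liouville theorems and classification results for a nonlocal Schr\"odinger equation}, Discrete Contin. Dyn. Syst. \textbf{38} (2018).

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{MV1} V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. \textbf{265} (2013).

\bibitem{MV2} V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19} (2017).

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton Univ. Press, 1971.

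\bibitem{TU} M. Takeda and T. Uemura, \emph{Criticality of Schr\"odinger forms and recurrence of Dirichlet forms}, Trans. Amer. Math. Soc. \textbf{376} (2023). Section numbers refer to the arXiv version of February 2021.

\bibitem{W} K. Wang, \emph{Partial regularity of stable solutions to the supercritical equations and its applications}, Nonlinear Anal. \textbf{75} (2012).

\bibitem{We} H. F. Weinberger, \emph{Long-time behavior of a class of biological models}, SIAM J. Math. Anal. \textbf{13} (1982).

\bibitem{Y} D. Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. \textbf{168} (1999).

\bibitem{Z} X. Zhao, \emph{Liouville theorem for Choquard equation with finite Morse indices}, Acta Math. Sci. Ser. B \textbf{38} (2018).

\end{thebibliography}

\end{document}
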